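\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{cons}[thm]{Construction}
\newcommand{\A}{\mathbb A}\newcommand{\B}{\mathbb B}\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\U}{\mathbb U}
\newcommand{\Sph}{\mathbb S}\newcommand{\Gm}{\mathbb G_{\rm m}}
\newcommand{\SH}{\mathbf{SH}}\newcommand{\FSH}{\mathbf{FSH}}
\newcommand{\RigSH}{\mathbf{RigSH}}\newcommand{\DA}{\mathbf{DA}}
\newcommand{\RigDA}{\mathbf{RigDA}}\newcommand{\DM}{\mathbf{DM}}
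\newcommand{\FDAb}{\overline{\mathbf{FDA}}{}}
\newcommand{\et}{\text{\rm\'et}}\newcommand{\nis}{\mathrm{nis}}
\newcommand{\eff}{\mathrm{eff}}\newcommand{\rig}{\mathrm{rig}}\newcommand{\an}{\mathrm{an}}
\newcommand{\Prl}{\mathrm{Pr}^{\rm L}}\newcommand{\M}{\mathrm M}\newcommand{\T}{\mathrm T}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}\newcommand{\cR}{\mathcal R}\newcommand{\cG}{\mathcal G}
\newcommand{\fx}{\mathfrak x}\newcommand{\fq}{\mathfrak q}
\newcommand{\Si}{\Sigma^\infty}\newcommand{\Oi}{\Omega^\infty}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Sym}{Sym}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{Step #1.}\ }

\begin{document}
\title{Rigid analytic motives as modules:\\ arbitrary coefficients and effective motives}
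\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayoub, Gallauer and Vezzani describe \'etale rigid analytic motives by sheafifying categories of modules in algebraic motives. Their theorem restricts the coefficients, the residue characteristics and the base, and it requires inverting the Tate object. We show that in the non-hypercomplete setting it holds for all connective coefficients and all formal schemes. We also give an effective version. This rests on a cancellation theorem over general rigid analytic spaces, including points of higher rank. Examples show that the finiteness conditions cannot be dropped in the hypercomplete setting.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this paper is the comparison between rigid analytic and algebraic motives established in \cite{AGV}. Let $\Lambda$ be a connective commutative ring spectrum and $\cS$ a formal scheme. Formal motives over $\cS$ are the same as algebraic motives over the special fiber $\cS_\sigma$. The generic fiber functor $\xi_\cS$ sends them to rigid analytic motives, and has a right adjoint $\chi_\cS$. Passing to modules over the algebra $\chi_\cS\Lambda$ gives a functor
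$$\widetilde\xi_\cS:\FSH^{(\wedge)}_\et(\cS;\chi\Lambda)\to\RigSH^{(\wedge)}_\et(\cS^\rig;\Lambda),$$
where $\wedge$ indicates the hypercomplete variant. By \cite[Theorem 3.3.3]{AGV}, this functor is fully faithful, and the target is the rig-\'etale sheafification of the source. That theorem has three hypotheses:
\begin{enumerate}
\item[(a)] every prime is invertible in $\pi_0\Lambda$ or on the formal schemes considered;
\item[(b)] $\Lambda$ is eventually coconnective in the non-hypercomplete case, and the bases satisfy a finiteness condition (admissibility) in the hypercomplete case;
\item[(c)] the Tate object $\T$ is inverted.
\end{enumerate}
We examine each of them.

\subsection*{Rigid motives as modules}

Write $\FSH^{(\wedge)}_\et(\cS;\chi\Lambda)_\eff$ for the localising subcategory generated by the modules $\chi\Lambda\otimes\M(\cX)$, with $\cX$ smooth over $\cS$. Similarly, write $\RigSH^{(\wedge)}_\et(S;\Lambda)_\eff$ for the localising subcategory generated by the motives of smooth $S$-spaces.

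\begin{mthm}\label{thm:A}
Let $\Lambda$ be any connective commutative ring spectrum. In the non-hypercomplete case, consider all formal schemes. In the hypercomplete case, consider the $\Lambda$-admissible ones.
\begin{enumerate}
\item The functors $\widetilde\xi_\cS$ are fully faithful.
\item The morphism $\widetilde\xi$ exhibits $\RigSH^{(\wedge)}_\et((-)^\rig;\Lambda)$ as the rig-\'etale sheaf associated to $\FSH^{(\wedge)}_\et(-;\chi\Lambda)$, with values in $\Prl$ or in $\mathrm{CAlg}(\Prl)$. The same holds for the subcategories $(-)_\eff$.
\end{enumerate}
\end{mthm}

Thus the non-hypercomplete theorem needs neither (a) nor (b). For instance, it applies to the sphere spectrum over every $p$-adic formal scheme. In the hypercomplete case, (a) is superfluous but admissibility is not: Example \ref{exm:hyper} shows that (1) fails without it, even for $\Lambda=\Q$.

\subsection*{Effective motives}

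In \cite[Remark 3.3.4]{AGV}, the theorem is not expected to hold for effective motives. If $\chi\Lambda$ is formed in the effective category, it is indeed false (Example \ref{exm:naive}). Nevertheless, effective rigid analytic motives do admit a description by modules, because of the following result.

\begin{mthm}[Cancellation]\label{thm:B}
Let $S$ be a rigid analytic space. In the non-hypercomplete case, assume that $\Lambda$ is eventually coconnective. In the hypercomplete case, assume that $S$ is $\Lambda$-admissible. Then
$$\Si:\RigSH^{\eff,(\wedge)}_\et(S;\Lambda)\to\RigSH^{(\wedge)}_\et(S;\Lambda)$$
is fully faithful.
\end{mthm}

The image of this functor is the subcategory $(-)_\eff$, so Theorems \ref{thm:A} and \ref{thm:B} combine as follows.

\begin{mcor}\label{cor:C}
Under hypothesis {\rm(b)} alone, $\widetilde\xi$ induces fully faithful functors
$$\FSH^{(\wedge)}_\et(\cS;\chi\Lambda)_\eff\to\RigSH^{\eff,(\wedge)}_\et(\cS^\rig;\Lambda),$$
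which exhibit the target as the rig-\'etale sheafification of the source.
\end{mcor}

The proof of Theorem \ref{thm:B} reduces to rational coefficients over a geometric point of finite height. There we show that, for motives supported at the closed point, $\xi$ commutes with $\Oi$. The obstruction is built from exterior powers of the sheaf of value groups. This sheaf is motivically trivial, because the unit circle and $\Gm^\an$ have the same motive. Cancellation then follows from Voevodsky's theorem over the residue field.

One case remains open: we do not prove Theorem \ref{thm:B} for non-hypercomplete motives with unbounded coefficients, such as the sphere spectrum. We also make no claim about the Nisnevich topology.

\subsection*{Earlier work}

Over a non-Archimedean field, cancellation for rigid analytic motives with transfers is due to Ayoub \cite{Ay15}, and the comparison with motives without transfers to Vezzani \cite{Ve}. Scholze \cite{Sch} proves cancellation for Berkovich motives over any base, also by reducing to geometric points. His categories see only points of rank one. Points of higher rank are the new difficulty in Theorem \ref{thm:B}, and our argument at a point is different from his. The algebra $\mathsf L$ in \S\ref{ss:closed} is modelled on Ayoub's logarithm motive \cite[\S3.6]{Ay07}. For the algebra $\chi\Q$ over a field, see also \cite{BGV}.

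Hypothesis (a) is removed by extending a vanishing theorem of Bachmann and Hoyois \cite[Appendix A]{Ba} to non-hypercomplete motives. To remove coconnectivity we use the theorem of Bachmann, Burklund and Xu \cite{BBX} that \'etale motivic spectra over suitable schemes are hypercomplete. We transfer it to rigid analytic spaces by a nilpotence argument in the style of Clausen and Mathew \cite{CM}. Many results of \cite{AGV} are used, among them the projection formula under hypotheses (a) and (b).

\subsection*{Notation and conventions}

We keep the notation of \cite{AGV}, and identify $\FSH$ with $\SH$ of the special fiber \cite[Theorem 3.1.10]{AGV}. We write $\DA$ and $\RigDA$ for non-hypercomplete \'etale motives with coefficients in $\Q$. We write $\Si$ and $\Oi$ for $\Si_\T$ and $\Oi_\T$, and $\Omega_\T$ for $\underline{\rm Hom}(\T,-)$. The mapping spectrum from the unit to the pullback of $M$ to $X$ is $\Gamma(X;M)$. ``Generated'' always means generated under colimits and desuspensions.

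A scheme or rigid analytic space is \emph{$\Lambda$-admissible} if, locally, it has finite Krull dimension and its residue fields have bounded virtual $\Lambda$-cohomological dimension. A formal scheme is $\Lambda$-admissible if its special and generic fibers are. It is \emph{small} if it is affine and of finite type over some $\Z[[x_1,\dots,x_n]]$. Small formal schemes are $\Sph$-admissible, and every affine formal scheme is a cofiltered limit of small ones. A space is \emph{good} if it lies over $\Z[\frac12,\sqrt{-1}]$ or $\Z[\frac13,\sqrt[3]1]$; this always holds \'etale locally.

A \emph{geometric point} is a space $s=\Spf(V)^\rig$, where $V=\kappa^+(s)$ is an adic valuation ring with algebraically closed fraction field. We denote by $\pi$ a generator of an ideal of definition, and by a hat the $\pi$-adic completion.

\section{Coefficients and hypercompleteness}

This section shows that the residue characteristics are harmless, and that $\T$-stable \'etale motives are compactly generated for arbitrary coefficients.

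\subsection{Recollections}

\begin{assu}\label{assu}
Either we work in the non-hypercomplete case and $\Lambda$ is eventually coconnective, or we work in the hypercomplete case and the bases are $\Lambda$-admissible.
\end{assu}

We use the following results of \cite{AGV}. The first four hold in both the effective and the $\T$-stable case.
\begin{enumerate}
\item[(R1)] \emph{Continuity} (2.5.1, 2.5.11, 2.8.6, 3.2.4). For any $\Lambda$, non-hypercomplete motives take cofiltered limits of affine formal schemes to colimits in $\Prl$. Over a $\Lambda$-admissible space, the stalk of $\RigSH^\wedge_\et$ at a geometric point $s$ is $\RigSH^\wedge_\et(s)$.
\item[(R2)] \emph{Compact generation} (2.4.19, 2.4.22, 3.2.2, 3.2.3). Under Assumption \ref{assu}, the motives of good, quasi-compact, quasi-separated smooth objects are compact generators, up to Tate twists. If $\Lambda$ is eventually coconnective and the base is $\Lambda$-admissible, all \'etale sheaves are hypercomplete.
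\item[(R3)] \emph{Base change} (2.7.1). On $\RigDA^{(\eff)}$, direct images along quasi-compact, quasi-separated morphisms commute with all inverse images.
\item[(R4)] \emph{Rigidity} (2.10.3). Under Assumption \ref{assu}, if $\ell$ is invertible on $\cS$, the $\ell$-nilpotent motives over $\cS^\rig$ are the $\ell$-nilpotent sheaves on the small \'etale site.
\item[(R5)] \emph{Projection formula} (3.6.1). In the $\T$-stable, hypercomplete, $\Lambda$-admissible case, and under hypothesis (a), the map $\chi_\cS(M)\otimes N\to\chi_\cS(M\otimes\xi_\cS N)$ is an equivalence.
\end{enumerate}
When the colimits in (R1) consist of compactly generated categories and compact-preserving functors, right adjoints pass to the limit. For example, $\chi_\cS M=\colim_\alpha f_\alpha^*\chi_{\cS_\alpha}M_\alpha$ if $M$ is pulled back from a finite stage \cite[Lemma 3.5.7, Remark 3.5.8]{AGV}. The same holds for $\Gamma$ when the units are compact. We include these formal consequences under the name ``continuity''.

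\subsection{The residue characteristics}

The hypercomplete case of the next lemma is \cite[Theorem A.1]{Ba}.

\begin{lemma}\label{lem:primes}
Let $\ell$ be a prime. Then $\ell$ is invertible on $\SH^{\eff}_\et(\F_\ell;\Sph)$. Consequently, let $M$ be a motive over a formal scheme $\cS$ or over $\cS^\rig$, in any of our \'etale categories. If $M/\ell$ vanishes over the open formal subscheme $\cS[\ell^{-1}]$, then $M/\ell=0$.
\end{lemma}

\begin{proof}
Let $u$ be the unit functor from spectra to $\SH^\eff_\et(\F_\ell;\Sph)$. The Artin--Schreier sequence gives $u(\F_\ell)=0$. The Artin--Schreier cover is a $C_\ell$-torsor $\A^1\to\A^1$, so
$$u(\Si_+BC_\ell)\simeq\M(\A^1)_{hC_\ell}\simeq\M(\A^1)\simeq u(\Sph).$$
Hence $u$ kills the reduced suspension spectrum of $BC_\ell$, and therefore that of each $BC_\ell^n$. After localising at $\ell$, the symmetric power filtration builds the cofiber of $\Sph\to\Z$ from shifts of summands of these spectra \cite{MP}. Thus $u(\Sph/\ell)\simeq u(\F_\ell)=0$.

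Let $j$ be the inclusion of $\cS[\ell^{-1}]$. By localisation, the cofiber of $j_\sharp\Lambda\to\Lambda$ is pushed forward from an $\F_\ell$-scheme. So $j_\sharp\Lambda/\ell\simeq\Lambda/\ell$. Tensor this equivalence, or its image by $\xi_\cS$, with $M$.
\end{proof}

\subsection{Automatic hypercompleteness}

\begin{thm}[Bachmann--Burklund--Xu \cite{BBX}]\label{thm:BBX}
Let $X$ be a noetherian $\Sph$-admissible scheme of finite dimension. Then $\SH_\et(X;\Lambda)=\SH^\wedge_\et(X;\Lambda)$.
\end{thm}

By Lemma \ref{lem:primes} and (R2) for $\Q$, this already follows from its $\ell$-local form for primes $\ell$ invertible on $X$. Here is the rigid analytic counterpart.

\begin{prop}\label{prop:hyper}
Let $S$ be an $\Sph$-admissible rigid analytic space. Then $\RigSH_\et(S;\Lambda)=\RigSH^\wedge_\et(S;\Lambda)$.
\end{prop}

\begin{proof}
We may take $\Lambda=\Sph$.

\step1 We show that, for any good rigid analytic space $S$, the subcategory $\RigSH_\et(S)$ is closed under filtered colimits in $\RigSH_\nis(S)$. In particular, motives of quasi-compact, quasi-separated smooth $S$-spaces are compact in $\RigSH_\et(S)$.

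By \cite[Proposition 1.4.19]{AGV}, a Nisnevich motive $M$ is \'etale local if and only if its twists have descent for finite \'etale covers $Y\to X$, where $X=\Spf(A)^\rig$ is smooth over $S$ and $Y$ is the analytification of a finite \'etale cover of $\Spec A[\pi^{-1}]$. Let $a:\Sph\to C$ be the cofiber of $\M(Y)\to\Sph$ in $\RigSH_\nis(X)$. The skeleta of the \v Cech nerve have cofibers $C^{\otimes n}$. So descent means that $\lim_n\Map(C^{\otimes n},M(m))=0$.

The cover is defined over a good, finitely generated subring $A_0\subset A[\pi^{-1}]$. In $\SH_\et(A_0)$, the analogous colimit $\colim_nC^{\otimes n}$ is zero, and the unit is compact by Theorem \ref{thm:BBX} and (R2). Hence $a^{\otimes N}=0$ there for some $N$, and so also in $\RigSH_\et(X)$. For \'etale local $M$, the $N$-fold transition maps of the tower $\pi_*\Map(C^{\otimes n},M(m))$ therefore vanish. As $N$ is independent of $M$ and $C^{\otimes n}$ is compact in $\RigSH_\nis(X)$, this property passes to filtered colimits. It implies that the limit is zero.

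\step2 Hypercompleteness can be tested on the small \'etale sites of good, quasi-compact, quasi-separated smooth $S$-spaces $X$. So let $K\in\RigSH_\et(X)$ be the image of a small \'etale sheaf whose homotopy sheaves vanish. We must show that $K=0$. Such objects are stable under pullback, so it suffices to prove that $\Gamma(X;K(m))=0$ for all $m$.

Nisnevich sheaves on $X$ are hypercomplete \cite[Lemma 2.4.18]{AGV}. By Step 1 and continuity, the Nisnevich stalks of $\Gamma(-;K(m))$ are the spectra $\Gamma(t;K(m))$, where $t$ is a rigid point with $\kappa^+(t)$ Henselian. Put $L=\kappa(t)$, and let $E\in\SH_\et(L)$ be the image of $t^*K(m)$ by the right adjoint of analytification. By Theorem \ref{thm:BBX}, $E$ is a hypersheaf on the small \'etale site of $L$. Its stalk is
$$\colim_{L'/L}\Gamma(\Spec(L')^\an;K(m))=\Gamma(\bar t;K(m)),$$
where $\bar t$ is a geometric point over $t$. \'Etale sheaves on $\bar t$ are sheaves on a finite chain, so they are hypercomplete and $\bar t^*K=0$. Hence $\Gamma(t;K(m))=\Gamma(L;E)=0$.
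\end{proof}

\begin{cor}\label{cor:compact}
Let $\cS$ be an affine formal scheme. For every $\Lambda$, the categories $\FSH_\et(\cS;\Lambda)$ and $\RigSH_\et(\cS^\rig;\Lambda)$ have the compact generators described in {\rm(R2)}. In particular, $\xi_\cS$ and the inverse images between affine formal schemes preserve compact objects.
\end{cor}

\begin{proof}
For small $\cS$, combine Theorem \ref{thm:BBX}, Proposition \ref{prop:hyper} and (R2). By (R1), the unit is then compact over every good affine base. This implies the statement, since $f_\sharp$ preserves compact objects.
\end{proof}

\section{Motives over a geometric point}

In this section, $s=\Spf(V)^\rig$ is a geometric point of finite height. We find generators for the effective motives over $s$, and we compute the stalk of $\chi_V\Q$ at the closed point.

\subsection{Generators}

The following is an effective form of \cite[Proposition 3.7.17]{AGV}. The proof uses only the semistable reduction of curves.

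\begin{prop}\label{prop:gen}
The category $\RigSH^{\eff,\wedge}_\et(s;\Lambda)$ is generated by the motives $\M(\cX^\rig)$, with $\cX$ smooth and affine over $\Spf(V)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:primes} and (R4), the $\ell$-nilpotent motives are generated by torsion motives of open subspaces of $s$. These lie in the required subcategory. So we may assume that $\Lambda=\Q$.

Let $F$ satisfy $\Gamma(\cX^\rig;F)=0$ for all $\cX$ as in the statement. Let $x$ be a geometric point of a smooth $s$-space. By continuity the stalk of $F$ at $x$ is $\Gamma(x;F)$, and we need to see that it vanishes.

Consider the valuation rings $W=L\cap\kappa^+(x)$, where $L$ is an algebraically closed field between $\kappa(s)$ and $\kappa(x)$. Call $W$ \emph{acyclic} if $\Gamma(\widehat Z^\rig;F)=0$ for every smooth $W$-scheme $Z$ of finite presentation. The smallest $W$ is open in $V$, hence acyclic. Filtered unions of acyclic rings are acyclic, by continuity. It is thus enough to show that if $W$ is acyclic and $W\subset W'$ has transcendence degree one, then $W'$ is acyclic.

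Every integral proper $W$-curve has a semistable modification with smooth generic fiber \cite{Te}. By the valuative criterion, $W'$ is therefore a filtered colimit of affine semistable $W$-curves with smooth generic fiber. By continuity and \'etale descent, it suffices to prove that $\Gamma(\widehat Z^\rig;F)=0$ when $Z$ is affine and \'etale over $\A^n\times N$, where
$$N=\Spec W[u,v]/(uv-a),\qquad 0\ne a\in W.$$

The closed subscheme $Z_0=\{u=v=0\}$ of $Z$ is affine and \'etale over $\A^n_{W/a}$. Lift it to an affine \'etale $Y\to\A^n_W$. The two \'etale $\A^n\times N$-schemes $Z$ and $Y\times_WN$ have a common Nisnevich neighbourhood of $Z_0$, and the complements of $Z_0$ are smooth over $W$. By excision, we may assume that $Z=Y\times_WN$.

Finally, $a$ divides a power of $\pi$, so the blowup of $\A^1_W$ in $(u,a)$ is admissible. It has the two charts $N$ and $\A^1_W$, which meet in $\Gm$. After multiplying by $Y$, three terms of the resulting Mayer--Vietoris square vanish. Hence so does the fourth.
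\end{proof}

\begin{rmk}\label{rmk:annulus}
The same Mayer--Vietoris square shows that a closed annulus has the effective motive of either of its boundary circles. Hence $\M(\U^1)\to\M(\Gm^\an)$ is an equivalence of effective motives; see also \cite[\S1.3]{Ay15}.
\end{rmk}

\subsection{Symbols}

Let $C$ be the fraction field of $V$, and let $v$ be the closed point of $\Spec V$. The value group $G=C^\times/V^\times$ is a $\Q$-vector space. An element $a\in C^\times$ defines a map $\Q\to\Q(1)[1]$ over $C$. By analytification and adjunction it gives a \emph{symbol} $[a]:\Q(-1)[-1]\to\chi_V\Q$.

\begin{prop}\label{prop:symbols}
Let $(a_i)_i$ be a family in $C^\times$ lifting a basis of $G$. The products of the symbols $[a_i]$ define an equivalence
$$\bigoplus_I\Q(-|I|)[-|I|]\xrightarrow{\sim}v^*\chi_V\Q,$$
where $I$ runs over the finite sets of indices.
\end{prop}

\begin{proof}
By \cite[Theorem 3.8.1]{AGV}, analytification identifies the algebra $v^*\chi_V\Q$ with $v^*j_*\Q$, where $j:\Spec C\to\Spec V$.

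Apply de Jong's theorem \cite[Theorem 5.13]{dJ} to the finitely generated subrings of $V$. Since $C$ is algebraically closed, $\Spec V$ lifts to each alteration. So $V$ is a filtered union of regular local rings $A_\alpha$ dominated by $V$, endowed with strict normal crossing divisors $\{t_\alpha=0\}$, in such a way that $C=\colim A_\alpha[t_\alpha^{-1}]$. Let $j_\alpha$ be the complement of the divisor and $H_\alpha$ the pullback of $j_{\alpha*}\Q$ to $v$. By continuity, $v^*j_*\Q=\colim H_\alpha$. By absolute purity (\cite[Theorem 14.4.1]{CD}; see also \cite[Corollary 3.8.32]{AGV}), $H_\alpha$ is a direct sum of objects $\Q(-n)[-n]$. These summands are given by the square-free products of the symbols of the branches of the divisor.

Consider the subcategory of $\DA(v)$ generated by the $\Q(-n)$ with $n\ge0$. It carries the weight filtration of \cite{Le}, which is increasing and exhaustive. The associated graded functor $\mathrm{gr}$, with values in graded complexes of $\Q$-vector spaces, is monoidal, conservative and colimit-preserving. The symbol of a unit of $A_\alpha$ factors through $\Q$, so $\mathrm{gr}$ kills it. Thus the symbols give isomorphisms
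$$\mathrm{gr}\,H_\alpha\simeq\Sym(G_\alpha[-1]),\qquad G_\alpha=(A_\alpha[t_\alpha^{-1}]^\times/A_\alpha^\times)\otimes\Q,$$
which are natural in $\alpha$. As $\colim G_\alpha=G$, the map in the statement becomes an equivalence after applying $\mathrm{gr}$.
\end{proof}

\section{The cancellation theorem}

We now prove Theorem \ref{thm:B}. In the first two subsections, $\Lambda=\Q$ and $s=\Spf(V)^\rig$ is a geometric point of finite height. We write $k$ for the residue field of $V$, $i:\Spec k\to\Spf(V)$ for the closed point, and $j:s'\to s$ for the complement of the closed point of $|s|$. Thus $s'$ is empty or a geometric point of smaller height.

\subsection{Motives coming from the complement of the closed point}

\begin{lemma}\label{lem:open}
For $M\in\RigDA^\eff(s')$, the map $\T\otimes j_*M\to j_*(\T\otimes M)$ is an equivalence.
\end{lemma}

\begin{proof}
We may assume that $s'=\Spf(V')^\rig$ is nonempty. Here $V'$ is a localisation of $V$, and $\pi V'\subset V$. Let $x$ be a geometric point of a smooth $s$-space. Then $x'=x\times_ss'$ is again a geometric point. By \cite[Corollary 1.4.20]{AGV}, the spaces $U\times_ss'$, for $U$ an \'etale neighbourhood of $x$, are cofinal among the \'etale neighbourhoods of $x'$. Hence
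$$(j_*F)_x=F_{x'}$$
for every \'etale sheaf $F$ on smooth $s'$-spaces. Our sheaves are hypercomplete, so $j_*$ preserves colimits of sheaves.

The functor $j_*$ preserves $\B^1$-invariant sheaves. It also preserves $\B^1$-homotopies, through the map $j_*F\otimes\Q(\B^1)\to j_*(F\otimes\Q(\B^1))$. As it preserves colimits, it preserves $\B^1$-local equivalences. So it commutes with $\B^1$-localisation.

If $U=\Spf(A)^\rig$ with $A$ flat over $V$, then $A'=A\otimes_VV'$ satisfies $\pi A'\subset A$. So $A'$ is complete and $A'[\pi^{-1}]=A[\pi^{-1}]$. Therefore $\Gm^\an$ has the same stalk at $x$ and at $x'$, and
$$\Q(\Gm^\an)\otimes j_*F\to j_*(\Q(\Gm^\an)\otimes F)$$
is an equivalence of sheaves. Now localise and use Remark \ref{rmk:annulus}.
\end{proof}

\subsection{Motives supported at the closed point}\label{ss:closed}

The functors $\xi$ and $i_*$ commute with $\Si$. The main point of the proof is that their composite also commutes with $\Oi$.

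\begin{prop}\label{prop:key}
For $E\in\DA(k)$, the exchange map $\xi i_*\Oi E\to\Oi\xi i_*E$ is an equivalence in $\RigDA^\eff(s)$.
\end{prop}

\begin{cons}\label{cons:stalk}
Let $\FDAb^{(\eff)}$ be the category of motives built from all rig-smooth formal $V$-schemes, with the \'etale topology and the interval $\A^1$ \cite[Definition 3.6.3]{AGV}. We recall its properties from \cite[3.6.4--3.6.6]{AGV}. We have $\xi=\overline\xi\iota^*$, where $\iota^*$ is induced by the inclusion of smooth formal schemes. The functor $\overline\xi$ is a monoidal localisation, with fully faithful right adjoint $\overline\chi$. In the effective case it is rig-\'etale sheafification followed by $\B^1$-localisation. So it inverts the maps that are equivalences on stalks at geometric points.

For a rig-smooth $\cU$, restriction to smooth formal $\cU$-schemes gives a functor $F\mapsto F|_\cU$ with values in $\DA^{(\eff)}(\cU_\sigma)$. It is monoidal and colimit-preserving, and it commutes with $\Si$, with $\Oi$ and with motivic localisation of presheaves. It sends $\iota^*N$ to the pullback of $N$, and $\overline\chi M$ to $\chi_\cU$ of the pullback of $M$.

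Let $x$ be a geometric point of a smooth $s$-space, algebraic over its image. Put $W=\kappa^+(x)$, $L=\kappa(x)$ and $\fx=\Spf(W)$. The ring $W$ has finite height. We have $\fx=\lim\cU$, where $\cU$ runs over the affine $\pi$-torsion-free rig-\'etale neighbourhoods of $x$ \cite[Lemma 1.4.26]{AGV}. Set
$$F_{(x)}=\colim_\cU\,(\fx\to\cU)^*(F|_\cU)\in\DA^{(\eff)}(\fx_\sigma).$$
This functor is monoidal, preserves colimits and commutes with $\Si$. By continuity, $(\overline\chi M)_{(x)}=\chi_\fx(x^*M)$. Moreover, $\Gamma(\fx_\sigma;F_{(x)})$ is the ordinary stalk at $x$ of $F$ in the effective case, and of $\Oi F$ in the stable case. Hence
$$\Theta=\overline\xi\circ\Oi:\FDAb\to\RigDA^\eff(s)$$
inverts every map inverted by all the functors $(-)_{(x)}$. It also preserves colimits, as $\Oi$ does so after restriction to each $\cU$.
\end{cons}

Let $\mathsf U,\mathsf G\in\FDAb^\eff$ be the motives of the presheaves sending $\Spf(A)$ to $A^\times\otimes\Q$ and to $A[\pi^{-1}]^\times\otimes\Q$. Let $\mathsf D$ be the cofiber of $\mathsf U\to\mathsf G$.

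\begin{lemma}\label{lem:divisors}\leavevmode
\begin{enumerate}
\item The natural map $\Q(1)[1]\to\Si\mathsf U$ is an equivalence.
\item We have $\overline\xi\mathsf D=0$.
\item The motive $\mathsf D_{(x)}$ is the image of the Zariski sheaf on the finite chain $\fx_\sigma$ whose stalk at $\fq$ is $L^\times/W_\fq^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an abelian presheaf $P$, the iterated bar construction expresses $P\otimes\Q$ functorially as a colimit of shifts of the presheaves $\Q[P^n]$. So $\mathsf U$ is pulled back from the motive of $\Gm\otimes\Q$ over $\Z$, and (1) follows from \cite[Theorem 3.3]{AHPL}. Likewise, $\overline\xi\mathsf U\to\overline\xi\mathsf G$ is built from the maps $\M((\U^1)^n)\to\M((\Gm^\an)^n)$. This gives (2), by Remark \ref{rmk:annulus}.

For (3), work on the colimit over $\cU$ of the sites of smooth affine formal $\cU$-schemes. There $\mathsf D_{(x)}$ is represented by the presheaf
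$$(\Spf B_\cU)_\cU\mapsto\colim_\cU\,(B_\cU[\pi^{-1}]^\times/B_\cU^\times)\otimes\Q=(B[\pi^{-1}]^\times/B^\times)\otimes\Q,$$
where $B$ is the completion of $\colim B_\cU$. The equality is obtained by approximating a factorization $bb'=\pi^n$ modulo $\pi^{n+1}$. The formal scheme $\Spf(B)$ is smooth over $W$. Let $y$ be one of its points, lying over $\fq$. We must show that $L^\times/W_\fq^\times$ maps bijectively to the stalk at $y$ of $B[\pi^{-1}]^\times/B^\times$. Injectivity is clear.

For surjectivity, replace $W$ by $W_\fq$, and let $bb'=\pi^n$ in $B$. Let $\eta$ be the generic point of the component of the closed fiber through $y$. The local ring of $B/\pi^{n+1}$ at $\eta$ is a quotient of a valuation ring with the same value group as $W$. So at $\eta$ the elements $b$ and $b'$ are unit multiples of some $c,c'\in W$, and $cc'$ is a unit multiple of $\pi^n$. The map $(B/c)_y\to(B/c)_\eta$ is injective, because an element that is a nonzero divisor in the fiber is a nonzero divisor \cite[11.3.7]{EGA}. Hence $b=cb_1$ near $y$, and similarly $b'=c'b_1'$. Then $b_1b_1'$ is a unit, so $b$ is a unit multiple of $c$.
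\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Put $\mathsf K=\Si\mathsf G(-1)[-1]$. By Lemma \ref{lem:divisors}(1), there is a cofiber sequence
$$\Q\to\mathsf K\to\Si\mathsf D(-1)[-1].$$
Let $\mathsf L=\colim_n\Sym^n\mathsf K$ be the free commutative algebra on the pointed object $\mathsf K$. It has an exhaustive increasing filtration with graded pieces $\Si\mathsf D_n(-n)$, where $\mathsf D_n=\Sym^n(\mathsf D[-1])$. By Lemma \ref{lem:divisors}(2), $\overline\xi\mathsf D_n=0$ for $n>0$. So $\overline\xi\mathsf L=\Q$, and adjunction gives a morphism of algebras $\lambda:\mathsf L\to\overline\chi\Q$.

\step1 We show that $\lambda_{(x)}:\mathsf L_{(x)}\to\chi_\fx\Q$ is an equivalence. This can be checked at each point $\fq$ of $\fx_\sigma$. Choose elements $a_i$ of $\colim_\cU\mathcal O(\cU)[\pi^{-1}]^\times$ lifting a basis of $L^\times/W_\fq^\times$. By Lemma \ref{lem:divisors}(3), they split $\fq^*\mathsf K_{(x)}$ as $\Q\oplus\bigoplus_i\Q(-1)[-1]$. Hence
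$$\fq^*\mathsf L_{(x)}=\bigoplus_I\Q(-|I|)[-|I|],$$
and $\lambda$ is given on these summands by the products of the symbols $[a_i]$. Now apply Proposition \ref{prop:symbols} to $W_\fq$.

By (R5) for $\fx$, it follows that $\iota^*i_*E\otimes\mathsf L\to\overline\chi\xi i_*E$ is inverted by all the functors $(-)_{(x)}$. Since $\overline\chi$ commutes with $\Oi$ and $\overline\xi\,\overline\chi=\mathrm{id}$, we obtain
\begin{equation}\label{eq:L}
\Theta(\iota^*i_*E\otimes\mathsf L)\simeq\Oi\xi i_*E.
\end{equation}

\step2 We show that, for $n\geq0$ and every $E'\in\DA(k)$, the natural map
\begin{equation}\label{eq:Dn}
\iota^*i_*\Oi E'\otimes\mathsf D_n\to\Oi(\iota^*i_*E'\otimes\Si\mathsf D_n)
\end{equation}
is an equivalence on ordinary stalks. Let $g:\fx\to\Spf(V)$ be the structural morphism. The stalk of \eqref{eq:Dn} at $x$ is
$$\Gamma(\fx_\sigma;g^*i_*\Oi E'\otimes P)\to\Gamma(\fx_\sigma;g^*i_*E'\otimes\Si P),\qquad P=(\mathsf D_n)_{(x)}.$$
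Both sides preserve colimits in $P$. By Lemma \ref{lem:divisors}(3), $P$ comes from a complex of sheaves on a finite chain. So we may replace it by $z_*\Q$, for a closed immersion $z$ into $\fx_\sigma$. By closed base change and the closed projection formula, the map becomes
$$\Gamma(Z;\Oi E')\to\Gamma(Z;E'),$$
where $Z$ is a reduced closed subscheme of $\fx_\sigma$ lying over $k$. If $Z$ is nonempty, it is the spectrum of a valuation ring over $k$ with algebraically closed fraction field. By de Jong's theorem, $Z$ is then a cofiltered limit of smooth affine $k$-schemes $Y_\alpha$. By continuity, both sides equal $\colim\Gamma(Y_\alpha;E')$.

\step3 Applying $\overline\xi$ to \eqref{eq:Dn} with $E'=E(-n)$ gives
$$\Theta(\iota^*i_*E\otimes\Si\mathsf D_n(-n))\simeq\xi i_*\Oi(E(-n))\otimes\overline\xi\mathsf D_n.$$
This is $\xi i_*\Oi E$ for $n=0$, and zero for $n>0$. As $\Theta$ preserves colimits, the left-hand side of \eqref{eq:L} is $\xi i_*\Oi E$. By construction, the resulting equivalence is the exchange map.
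\end{proof}

\begin{cor}\label{cor:closed}
If $M\in\RigDA^\eff(s)$ satisfies $j^*M=0$, then $M\to\Oi\Si M$ is an equivalence.
\end{cor}

\begin{proof}
We have $M=M\otimes\xi i_*\Q$. By Proposition \ref{prop:gen}, and since $\Oi\Si$ preserves colimits, we may assume that $M=\xi i_*N$ with $N\in\DA^\eff(k)$. By Proposition \ref{prop:key}, we must show that $\xi i_*$ kills the cofiber $K$ of $N\to\Oi\Si N$. The stalks of $\iota^*i_*K$ are the complexes $\Gamma(Z;K)$, with $Z=\lim Y_\alpha$ as in Step 2 above. So it suffices to show that these vanish.

The category $\DM^\eff(k;\Q)$ is the localisation of $\DA^\eff(k)$ at the relative Frobenius maps; in characteristic zero the two categories are equal \cite{Ve}. Moreover, it embeds fully faithfully in $\DM(k;\Q)=\DA(k)$ \cite{Vo,CD}. Hence $K=0$ in characteristic zero. In characteristic $p$, the motive $K$ lies in the subcategory generated by the cofibers of the maps $\M(Y)\to\M(Y^{(p)})$.

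The Frobenius twist is an autoequivalence $N\mapsto N^{(p)}$ of $\DA^\eff(k)$, with $N^{(p)}(X)=N(X^{(1/p)})$. The relative Frobenius $X^{(1/p)}\to X$ induces a natural map $N\to N^{(p)}$, which for $N=\M(Y)$ is the map above. Since $Z$ is perfect, $(Y_\alpha^{(1/p)})_\alpha\to(Y_\alpha)_\alpha$ is an isomorphism of pro-schemes. So $\Gamma(Z;-)$ inverts $N\to N^{(p)}$. It also preserves colimits, and therefore it kills $K$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $c(M)$ be the cofiber of $M\to\Omega_\T(\T\otimes M)$. It suffices to show that $c=0$. Indeed, $(\T^{\otimes n}\otimes M)_n$ is then an $\Omega$-spectrum, and so $M\simeq\Oi\Si M$. The question is local, so let $S=\cS^\rig$ with $\cS$ affine. By (R2), the functor $c$ preserves colimits.

\step1 We reduce to $\Lambda=\Q$ and a geometric point of finite height. Over $\cS[\ell^{-1}]$, rigidity shows that $\T\otimes-$ is an autoequivalence of the $\ell$-nilpotent effective motives. So $c(M)/\ell=c(M/\ell)$ vanishes there, and hence everywhere by Lemma \ref{lem:primes}. Thus $c(M)=c(M\otimes\Q)$. After forgetting the $\Lambda$-module structure, we may assume that $\Lambda=\Q$. By (R2), we may then work in the non-hypercomplete case.

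The functor $\Omega_\T$ is a summand of $p_*p^*$, for $p:\U^1_S\to S$. By (R3), $c$ commutes with inverse images. By (R1), we may assume that $\cS$ is small. Pullbacks to the geometric points of $S$ are then jointly conservative \cite[2.8.8, 2.9.9]{AGV}, and these points have finite height.

\step2 Let $S=s$ be such a point. We argue by induction on its height, using the fiber sequence $M_0\to M\to j_*j^*M$. The functor $j_*$ commutes with $\Omega_\T$. So Lemma \ref{lem:open} gives $c(j_*j^*M)=j_*c(j^*M)$, which vanishes by induction. Next, Corollary \ref{cor:closed} applies to both $M_0$ and $\T\otimes M_0$. In the sequence
$$M_0\to\Omega_\T(\T\otimes M_0)\to\Omega_\T\Oi\Si(\T\otimes M_0)=\Oi\Si M_0,$$
the second map and the composite are therefore equivalences. So $c(M_0)=0$.
\end{proof}

\section{Rigid analytic motives as modules}

This section contains the proof of Theorem \ref{thm:A}, followed by two counterexamples. In the first two subsections we work under the assumptions of that theorem.

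\subsection{Full faithfulness}

\begin{prop}\label{prop:proj}
The functor $\chi_\cS$ preserves colimits, and $\chi_\cS(M)\otimes N\to\chi_\cS(M\otimes\xi_\cS N)$ is an equivalence for all $M$ and $N$.
\end{prop}

\begin{proof}
We may assume that $\cS$ is affine. By Corollary \ref{cor:compact} or (R2), $\xi_\cS$ is a compact-preserving functor between compactly generated categories. This gives the first claim. Hence the cofiber $d(M,N)$ of the map in the statement preserves colimits in each variable.

In the non-hypercomplete case, we may thus assume that $M$ and $N$ come from a small formal scheme. By continuity, we may then assume that $\cS$ itself is small. By Theorem \ref{thm:BBX} and Proposition \ref{prop:hyper}, we are now in the hypercomplete admissible case.

Apply (R5) with coefficients $\Lambda\otimes\Q$ to get $d(M,N)\otimes\Q=0$. Apply it with coefficients $\Lambda_{(\ell)}$ to see that $d(M,N)/\ell$ vanishes over $\cS[\ell^{-1}]$. By Lemma \ref{lem:primes}, $d(M,N)/\ell=0$ for every $\ell$. So $d(M,N)=0$.
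\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
The right adjoint of $\widetilde\xi_\cS$ preserves colimits, because $\chi_\cS$ does. So it suffices to check that the unit of the adjunction is an equivalence on free modules. There it is the map $\chi_\cS\Lambda\otimes N\to\chi_\cS\xi_\cS N$ of Proposition \ref{prop:proj}.
\end{proof}

\subsection{Sheafification}

Let $\cF\subset\cR$ denote either the inclusion of presheaves given by $\widetilde\xi$, or the inclusion of their subcategories $(-)_\eff$. The presheaf $\cR$ is a rig-\'etale sheaf. In the first case this is \cite[Theorem 2.3.4]{AGV}. In the second case we also need that membership in $(-)_\eff$ is \'etale local. This follows from the formula $M=\colim_ne_{n\sharp}e_n^*M$ for a \v Cech nerve $e_\bullet$.

A rig-\'etale sheaf is right Kan extended from the good affine formal schemes. We may therefore restrict to these. On them, $\cF$ and $\cR$ are compactly generated with compact unit. The inclusion, the inverse images and the tensor product preserve compact objects.

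\begin{lemma}\label{lem:local}
Every compact object $M\in\cR(\cS)$ lies in $\cF$ locally for the rig-\'etale topology.
\end{lemma}

\begin{proof}
In the non-hypercomplete case, $M$ comes from a small formal scheme. So we may assume that we are in the hypercomplete admissible case. Let $s$ be a geometric point of $\cS^\rig$. By Proposition \ref{prop:gen}, the compact object $s^*M$ lies in the thick subcategory generated by the motives $\M(\cX^\rig)$, with $\cX$ smooth and affine over $\kappa^+(s)$. (In the first case we also allow Tate twists.) Each such $\cX$ descends to a smooth formal scheme over a rig-\'etale neighbourhood of $s$. By (R1), the compact objects over $s$ form the filtered colimit of the categories of compact objects over these neighbourhoods $\cU$. Hence $M|_\cU\in\cF(\cU)$ for some $\cU$. As $s$ varies, these $\cU$ form a rig-\'etale cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
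Let $\cG$ be a rig-\'etale sheaf with values in $\Prl$. Morphisms $\cR\to\cG$ are the same as objectwise right exact transformations $\cR^\omega\to\cG$ of presheaves of $\infty$-categories. The same holds for $\cF$.

For each $n$, the map $\Map(\Delta^n,\cF^\omega)\to\Map(\Delta^n,\cR^\omega)$ is a monomorphism of presheaves of spaces. It is locally surjective by Lemma \ref{lem:local}, so it becomes an equivalence after sheafification. Hence every transformation $\cF^\omega\to\cG$ extends uniquely to $\cR^\omega$.

If the given transformation is right exact, so is its extension. Indeed, a finite colimit diagram in $\cR^\omega(\cS)$ lies locally in $\cF^\omega$. Moreover, the restriction functors of $\cG$ along a cover preserve colimits and are jointly conservative. Thus $\Map(\cR,\cG)\simeq\Map(\cF,\cG)$.

For $\mathrm{CAlg}(\Prl)$, view monoidal $\infty$-categories as functors on finite pointed sets, and apply the same argument at each level.
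\end{proof}

\subsection{Two counterexamples}

\begin{exm}\label{exm:naive}
Modules over the effective algebra $\chi^\eff\Q$ do not describe effective motives. Let $s$ be a geometric point of height one with residue field $k$. By Theorem \ref{thm:B}, Proposition \ref{prop:symbols} and the vanishing of motivic cohomology in negative weights,
$$\chi^\eff\Q=\Oi\chi\Q=\Q.$$
So the literal effective version of Theorem \ref{thm:A}(1) would say that $\xi:\DA^\eff(k)\to\RigDA^\eff(s)$ is fully faithful. But the map $\Q\to\T$ defined by $\pi$ is not in the image of $\xi$. Indeed, by Proposition \ref{prop:symbols}, the symbol $[\pi]$ does not factor through $\Q\to\chi\Q$.
\end{exm}

\begin{exm}\label{exm:hyper}
In the hypercomplete case, Theorem \ref{thm:A}(1) fails without admissibility. Let $\Lambda$ be a field. Suppose that $\cS_\sigma$ is the spectrum of an algebraically closed field. Suppose also that there are classes $e_1,e_2,\ldots\in\mathrm H^1_\et(\cS^\rig;\Lambda)$ such that each product $e_1\cdots e_n$ is nonzero as a map $\Lambda\to\Lambda[n]$ of motives. We claim that $\widetilde\xi_\cS$ is not fully faithful.

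Represent $e_n$ by an extension of sheaves $0\to\Lambda\to E_n\to\Lambda\to0$. Splicing these gives a resolution $\cdots\to E_2\to E_1$ of $\Lambda$. The projections $E_{n+1}\to\Lambda$ form a chain map from this resolution to $\bigoplus_n\Lambda[n]$. We obtain a map $\Lambda\to\bigoplus_n\Lambda[n]$ of hypercomplete motives, with components $\pm e_1\cdots e_n\neq0$. On the other hand, the unit of $\FSH^\wedge_\et(\cS;\chi\Lambda)$ is compact. So this map is not in the image of $\widetilde\xi_\cS$.

Here are two such situations.
\begin{enumerate}
\item Take $\Lambda=\Z/\ell$ and $\cS=\Spf(\mathcal O_K)$, where $K$ is a complete field of height one with residue field $\mathbb C$ and value group free of infinite rank. Let the $e_n$ be the Kummer classes of elements lifting a basis of the value group. Their products are nonzero in Galois cohomology. They are nonzero as maps of motives by \cite[Theorem 2.10.3]{AGV}, which needs no admissibility.

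\item Take $\Lambda=\Q$. Let $X=\Spf(B_1)^\rig$ be a smooth affinoid curve over a complete algebraically closed field $C$ of height one, with $B_1$ flat over $\mathcal O_C$. Assume that its Berkovich space contains a loop, and let $e$ be a nonzero class in the integral $\mathrm H^1$ of this space. Let $B$ be the completed tensor product of countably many copies of $B_1$, and put $\cS=\Spf(\mathcal O_C+\pi B)$. Then $\cS_\sigma$ is the spectrum of the residue field of $C$.

The space $|\cS^\rig|$ maps to the Berkovich spectrum of $B[\pi^{-1}]$. Let $e_n$ be the pullback of $e$ along the $n$-th projection. Fixing a point of $X$ in the remaining factors gives a map $X^n\to\cS^\rig$, along which $e_1\cdots e_n$ restricts to $e^{\boxtimes n}$. By the K\"unneth formula, this class is not torsion in $\ell$-adic cohomology, for $\ell$ invertible in $\mathcal O_C$. By (R4) and (R2), it is nonzero as a map of rational motives.
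\end{enumerate}
\end{exm}

\begin{rmk}
Example \ref{exm:hyper}(2) contradicts \cite[Theorem 3.3.3(1)]{AGV} if alternative (ii) of Assumption 3.3.1 there is read as including hypercomplete motives over bases of infinite dimension. The difficulty is that a hypercover which is not truncated can involve infinitely many admissible blowups. We have used the projection formula of \cite{AGV} only over admissible bases.
\end{rmk}

\end{document}
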